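\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\renewcommand{\thesubsection}{\S\thesection-\alph{subsection}}
\newcommand{\Point}[1]{\par\medskip\refstepcounter{subsection}%
\noindent\thesubsection. {\bf #1.} }
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\H{{\mathcal H}}
\def\A{{\mathcal A}}
\def\L{{\mathcal L}}
\def\I{{\mathcal I}}
\def\la{\lambda}
\def\ga{\gamma}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\De{\Delta}
\def\one{{\mathbf 1}}
\def\ba{{\mathbf a}}
\def\bj{{\mathbf j}}
\def\se{{\mathsf e}}
\def\sff{{\mathsf f}}
\def\Mt{\mathtt{M}}
\def\Qt{\mathtt{Q}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
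\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cosoc}{cosoc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Induced characters and crystals]{Hecke-Clifford superalgebras,
characters of induced modules and crystals of type $A_{2\ell}^{(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Brundan and Kleshchev relating affine
and cyclotomic Hecke-Clifford superalgebras to the Kac-Moody algebra of type
$A_{2\ell}^{(2)}$. It rests on a closed formula for the character of an
induced module, found by computing the index of one lattice in another.
\end{abstract}
\maketitle

\section{Introduction}

Lascoux, Leclerc and Thibon \cite{LLT} noticed that modular branching rules
for symmetric groups are governed by crystal graphs. Ariki \cite{A} then
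realized the integrable highest weight modules of type $A_\ell^{(1)}$ on
Grothendieck groups of cyclotomic Hecke algebras, and Grojnowski \cite{G} found
a purely algebraic treatment. Brundan and Kleshchev \cite{BK} carried
Grojnowski's method over to Hecke-Clifford superalgebras, and so to projective
representations of symmetric groups. The purpose of this article is to prove
their three main theorems by a much shorter route.

Let $\H_n$ be the affine Hecke-Clifford superalgebra of \cite{JN} over an
algebraically closed field $F$ with $\operatorname{char}F\ne2$, its parameter
$q$ being a root of unity of order $2\ell+1\ge3$. Let $\mathfrak g$ be of type
$A_{2\ell}^{(2)}$. We also allow $q$ not to be a root of unity, in which case
$\ell=\infty$ and $\mathfrak g$ is of type $B_\infty$. The proofs apply equally
to the affine Sergeev superalgebra of \cite{N}, in characteristic $2\ell+1$ or
$0$. Write $U_\Q$ for the $\Q$-form of the enveloping algebra generated by the
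$e_i,f_i,h_i$, and $U_\Z$ for its Kostant form.

Let $K(\infty)$ be the sum over all $n\ge0$ of the Grothendieck groups of
integral $\H_n$-modules. Induction and restriction give it a product and a
coproduct. A star denotes the graded dual.

\medskip\noindent{\bf Theorem A.} {\em There is an isomorphism of graded Hopf
algebras $U_\Z^+\cong K(\infty)^*$.}\medskip

For a dominant integral weight $\la$, define $K(\la)$ in the same way from the
cyclotomic quotients $\H_n^\la$. Then $K(\la)^*$ is the Grothendieck group of
projectives. Let $\one$ be the trivial module for $n=0$. The operators
$e_i,f_i$ on $K(\la)$ are the block components of restriction and induction,
divided by a factor $\kappa_i(\ga)\in\{1,2\}$ given in (\ref{kappa}).

\medskip\noindent{\bf Theorem B.} {\em These operators make
$K(\la)_\Q=\Q\otimes K(\la)$ into the irreducible integrable $U_\Q$-module with
highest weight $\la$ and highest weight vector $[\one]$. The Cartan map
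$K(\la)^*\to K(\la)$ is injective with image $U_\Z^-[\one]$, and it turns the
natural pairing into the Shapovalov form. Thus $K(\la)^*\subseteq K(\la)$ are
mutually dual $U_\Z$-stable lattices.}\medskip

The classes of irreducible modules form bases $B(\infty)$ of $K(\infty)$ and
$B(\la)$ of $K(\la)$. Socles of restrictions and cosocles of induced modules
define operators $\tilde e_i,\tilde f_i$ on these sets.

\medskip\noindent{\bf Theorem C.} {\em With these operators, $B(\infty)$ and
$B(\la)$ are isomorphic to Kashiwara's crystals for $U_\Q^-$ and for the
irreducible module of highest weight $\la$, respectively.}\medskip

We deduce everything from one formula. The character of a module is a linear
combination of words in the nodes of the Dynkin diagram. Define an operator on
words by
\begin{equation}\label{fword}
\sff_i(j_1\cdots j_n)=\sum_{k=1}^{n+1}
\langle h_i,\la-\al_{j_1}-\dots-\al_{j_{k-1}}\rangle\;
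j_1\cdots j_{k-1}\,i\,j_k\cdots j_n .
\end{equation}
Theorem~\ref{formula} says that $f_i$ acts on characters as $\sff_i$. Since
$e_i$ just deletes a final letter $i$, the relation $[e_i,f_j]=\delta_{ij}h_i$
can then be read off. To prove the formula we write an induced module as a
quotient of two lattices over $F[t]$. Over $F(t)$ both lattices are made
triangular by intertwiners, and the coefficients in (\ref{fword}) appear as
orders of zeros and poles of the diagonal entries.

Let us compare this with the earlier proofs. The argument of \cite{BK}, followed
in the degenerate case in \cite{Kl}, needs a basis theorem, a Mackey theorem
and a Frobenius extension property for $\H_n^\la$. It goes on to rank two
character calculations (done partly by computer in \cite{BK}), a fine analysis
of the functions $\varphi_i$, and the criterion of Kashiwara and Saito. A second
approach passes to quiver Hecke superalgebras by the isomorphism theorem of
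Kang, Kashiwara and Tsuchioka \cite{KKT}. It then applies the work of Kang,
Kashiwara and Oh \cite{KKO}, who lift the $\mathfrak{sl}_2$-relations to
isomorphisms of functors. Brundan and Savage \cite{BS} have begun a third, by
categorical actions, in the degenerate case. None of these ingredients is used
here. Those methods do give finer information about individual modules, which
we do not recover.

We prove all that we need about $\H_n$ and $\H_n^\la$. Apart from Wedderburn
theory for superalgebras, two results are quoted: the presentation of integrable
highest weight modules (\ref{lie}), and a standard property of Kashiwara's
global bases (\ref{global}).

\medskip\noindent{\bf Sources of the ideas.}
The intertwiners are due to Jones and Nazarov \cite{JN,N}. The arguments of
\ref{kato} and \ref{ops} are condensed from \cite{G,GV,BK}. The closest
antecedent of Theorem~\ref{formula} is the exact sequence of Kang and Kashiwara
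\cite{KK}, which presents cyclotomic induction for quiver Hecke algebras as a
cokernel; Step~2 of our proof is modelled on it. In their setting the grading
extracts characters from such a sequence. Here there is no grading, and the
index computation, which is our contribution, takes its place. The operators
(\ref{fword}) occur in the work of Geiss, Leclerc and Schr\"oer \cite{GLS}.
Deriving the Serre relations from integrability is the device of
\cite[Proposition~B.1]{KMPY}, also used in \cite{KK}. Perfect bases and their
uniqueness are due to Berenstein and Kazhdan \cite{BeK}, and are applied to
related superalgebras in \cite{KKO}.

\section{Affine Hecke-Clifford superalgebras}

We take $q\neq1$ until \ref{deg}, which lists all the changes needed in the
degenerate case.

\Point{The Kac-Moody algebra}\label{lie}
Let $I=\{0,1,\dots,\ell\}$, or $I=\Z_{\ge0}$ if $\ell=\infty$. The Cartan
integers $\langle h_i,\al_j\rangle$ are $2$ for $i=j$, $0$ for $|i-j|>1$, and
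$-1$ for $|i-j|=1$, except that $\langle h_0,\al_1\rangle$ and
$\langle h_{\ell-1},\al_\ell\rangle$ are doubled. (For $\ell=1$ this entry is
doubled twice, giving $-4$.) We write $\ga=\sum\ga_i\al_i$ for a sum of simple
roots, and $\la_i=\langle h_i,\la\rangle$; almost all $\la_i$ are assumed to be
zero. Let $u\mapsto u^\dagger$ be the antiautomorphism of $U_\Q$ which exchanges
$e_i$ with $f_i$ and fixes $h_i$.

By \cite[Corollary~10.4]{Kac}, the irreducible module of highest weight $\la$ is
\begin{equation}\label{pres}
V(\la)=U_\Q^-\Big/\sum_{i\in I}U_\Q^-f_i^{\la_i+1},
\end{equation}
so it is the only integrable highest weight module of that weight. Its
Shapovalov form is non-degenerate, and is characterized by
$(v_\la,v_\la)=1$ and $(f_ix,y)=(x,e_iy)$. When $\ell=\infty$, each weight space
is computed in a subalgebra of finite type $B$, so these facts and those of
\ref{global} remain valid.

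\Point{Parameters}
Put $\xi=q-q^{-1}$ and $q(j)=2(q^{2j+1}+q^{-2j-1})/(q+q^{-1})$ for $j\in\Z$. The
$q(i)$ with $i\in I$ are distinct, and we regard $I$ as a subset of $F$ by
$i\mapsto q(i)$. Also $q(-1)=q(0)=2$ and $q(\ell+1)=q(\ell-1)$. Define
\[
\nu(y,y')=\xi^2(yy'-4),\qquad g(y,y')=1-\frac{\nu(y,y')}{(y-y')^2}.
\]
Since $q(j-1)+q(j+1)=(2+\xi^2)q(j)$ and $q(j-1)q(j+1)=q(j)^2+4\xi^2$, we have
\begin{equation}\label{gfac}
g(t,q(j))=\frac{(t-q(j-1))(t-q(j+1))}{(t-q(j))^2}.
\end{equation}
In particular $\nu(q(i),q(i))\ne0$ for $i\in I\setminus\{0\}$. For
$G\in F(t)^\times$, let $\dv G$ be the formal sum of its zeros minus its poles
in $F$. Put $d_0=2$ and $d_i=1$ for $i\neq0$. Then (\ref{gfac}) says that
\begin{equation}\label{div}
\dv g(t,q(j))=-\sum_{i\in I}d_i^{-1}\langle h_i,\al_j\rangle\,(i)
\qquad(j\in I).
\end{equation}
This is the only way in which the Cartan matrix enters the representation
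theory.

\Point{Modules over superalgebras}
Modules and submodules are $\Z_2$-graded. Homomorphisms need not be even, and a
module has the same class as its parity change in Grothendieck groups. We use
the following standard facts \cite[Chapter~12]{Kl}. A finite dimensional
irreducible module has endomorphism algebra of dimension $1$ (type $\Mt$) or $2$
(type $\Qt$). If $M,N$ are such modules for two superalgebras, their outer tensor
product is the sum of two copies of an irreducible $M\circledast N$ when both
have type $\Qt$, and is itself an irreducible $M\circledast N$ otherwise. The
type of $M\circledast N$ is $\Qt$ when exactly one factor has type $\Qt$. Every
finite dimensional irreducible for the tensor product of the two superalgebras
arises from a unique pair $(M,N)$.

\Point{The superalgebras and their intertwiners}
Let $\A_1$ be generated by an even unit $X$ and an odd element $C$, with $C^2=1$
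and $CX=X^{-1}C$. It is free of rank $4$ over $F[y]$, where $y=X+X^{-1}$ is
central. Let $\A_n=\A_1^{\otimes n}$, with the corresponding elements
$X_k,C_k,y_k$. The symmetric group $S_n$ acts by permuting indices. The
superalgebra $\H_n$ is generated by $\A_n$ and even elements
$T_1,\dots,T_{n-1}$. These satisfy the braid relations and $T_j^2=\xi T_j+1$,
the element $T_j$ commutes with $X_k,C_k$ for $k\ne j,j+1$, and
\begin{align}
T_jC_j&=C_{j+1}T_j,\qquad T_jC_{j+1}=C_jT_j-\xi(C_j-C_{j+1}),\label{rC}\\
T_jX_j&=X_{j+1}T_j-\xi(X_{j+1}+C_jC_{j+1}X_j),\label{rX1}\\
T_jX_{j+1}&=X_jT_j+\xi(1-C_jC_{j+1})X_{j+1}.\label{rX2}
\end{align}

Set $[u]=\xi/(u-1)$, so that
\begin{equation}\label{br}
[u]+[u^{-1}]=-\xi,\qquad [u][v]+[uv][u^{-1}]=[v][uv].
\end{equation}
Let $\mathcal Q_n=F(y_1,\dots,y_n)\otimes_{F[y_1,\dots,y_n]}\A_n$. For $a\neq b$
define
\[
R_{ab}=[X_aX_b^{-1}]-[X_aX_b]C_aC_b\in\mathcal Q_n,\qquad R_j=R_{j,j+1}.
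\]
Here $(y_a-y_b)R_{ab}\in\A_n$, because
$y_a-y_b=X_a^{-1}(X_aX_b-1)(X_aX_b^{-1}-1)$. With $u=X_aX_b^{-1}$ and
$v=X_aX_b$, multiplying out gives
\begin{equation}\label{unit}
R_{ab}+R_{ba}=-\xi,\qquad
R_{ba}R_{ab}=[u][u^{-1}]+[v][v^{-1}]=g(y_a,y_b)-1.
\end{equation}
The relations between $T_j$ and $\A_n$ are exactly the instances, for generators
$a$, of
\begin{equation}\label{mixed}
T_ja-(s_ja)T_j=(s_ja)R_j-R_ja\qquad(a\in\A_n).
\end{equation}
Both sides are twisted derivations in $a$. So (\ref{mixed}) holds for all $a$,
with right hand side in $\A_n$. In particular, $T_j$ commutes with every
$s_j$-invariant polynomial in the $y_k$. Wherever $y_j-y_{j+1}$ is invertible we
can form the {\em intertwiner} $\Phi_j=T_j+R_j$. By (\ref{unit}), relation
(\ref{mixed}) and the quadratic relation together are equivalent to
\begin{equation}\label{Phi}
\Phi_ja=(s_ja)\Phi_j\quad(a\in\A_n),\qquad \Phi_j^2=g(y_j,y_{j+1}).
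\end{equation}

The next lemma is well known; we include a proof for completeness.

\begin{Lemma}\label{basis}
The elements $T_w$ $(w\in S_n)$ form a basis of $\H_n$ as a left and as a right
$\A_n$-module. Moreover $aT_w\in T_w(w^{-1}a)+\sum_{u<w}T_u\A_n$ for $a\in\A_n$.
\end{Lemma}

\begin{proof}
By (\ref{mixed}), only left linear independence is in question. Adjoin to
$\mathcal Q_n$ central square roots $\sigma_{ab}=\sigma_{ba}$ of the
$g(y_a,y_b)$, and form the skew group algebra with $S_n$. In it, the elements
$\Phi_j:=\sigma_{j,j+1}s_j$ satisfy (\ref{Phi}) and the braid relations, and the
$\Phi_w$ are linearly independent over $\mathcal Q_n$. It suffices to show that
the elements $T_j:=\Phi_j-R_j$ satisfy the relations of $\H_n$, since then
$T_w\in\Phi_w+\sum_{u<w}\mathcal Q_n\Phi_u$.

The only one in doubt is the vanishing of $\rho=T_1T_2T_1-T_2T_1T_2$ and its
shifts. Expanding gives $\rho=a\Phi_1+b\Phi_2+c$ with $b,c\in\mathcal Q_n$ and
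\[
a=R_{12}R_{23}+R_{13}R_{21}-R_{23}R_{13}.
\]
The coefficients of $1$, $C_2C_3$, $C_1C_2$, $C_1C_3$ in $a$ vanish by the second
identity in (\ref{br}), with $(u,v)$ equal respectively to
\[
(X_1X_2^{-1},X_2X_3^{-1}),\quad(X_1X_2^{-1},X_2X_3),\quad
(X_2X_3,X_1X_3^{-1}),\quad(X_2X_3^{-1},X_1X_3).
\]
So $a=0$. The quadratic relations give $\rho T_1=(\xi-T_2)\rho$. The coefficient
of $\Phi_2\Phi_1$ in this equation shows that $b=0$, and then that of $\Phi_1$
shows that $c=0$.
\end{proof}

For a composition $\mu$ of $n$ we therefore have a parabolic subalgebra
$\H_\mu\cong\H_{\mu_1}\otimes\H_{\mu_2}\otimes\cdots$, and an exact functor
$\ind_\mu^n$. For an $\H_\mu$-module $N$,
\begin{equation}\label{shuffle}
\ind_\mu^nN=\bigoplus_wT_w\otimes N,
\end{equation}
summed over the shortest representatives of the cosets $wS_\mu$. Ordering these
by length gives a filtration by $\A_n$-submodules whose sections are the twists
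of $N$ by the $w$.

\Point{Integral modules and characters}
A module is {\em integral} if it is finite dimensional and all eigenvalues of all
$y_k$ on it lie in $I$. For $i\in I$ put
\[
z_k(i)=y_k-q(i)\quad(i\ne0),\qquad z_k(0)=X_k-1.
\]
If $v$ is a homogeneous eigenvector of $X$, then $v$ and $Cv$ span an
$\A_1$-submodule. It follows that there is one irreducible integral
$\A_1$-module $L(i)$ for each $i\in I$. It has dimension $2$, is killed by
$z_1(i)$, and has type $\Qt$ exactly when $i=0$.

For a word $\bj=j_1\cdots j_n$ of {\em weight} $\ga=\al_{j_1}+\dots+\al_{j_n}$,
the irreducible $\A_n$-module $L_\bj=L(j_1)\circledast\dots\circledast L(j_n)$
has dimension $D(\ga)=2^{n-\lfloor\ga_0/2\rfloor}$, and has type $\Qt$ exactly
when $\ga_0$ is odd. For an integral module $M$, let $M_\bj$ be the simultaneous
generalized eigenspace of $y_1,\dots,y_n$ for the eigenvalues $\bj$. Put
\[
\chi(M)=\sum_\bj(\dim M_\bj)\,\bj,\qquad \ch M=\sum_\bj[M:L_\bj]\,\bj .
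\]
We say that $M$ has weight $\ga$ if all its words do, in which case
$\chi(M)=D(\ga)\ch M$. Symmetric polynomials in the $y_k$ are central, so every
integral $\H_n$-module is a direct sum of modules having a weight. By
(\ref{shuffle}), $\ind_\mu^n$ preserves integrality and acts on characters by
shuffling the segments of each word. Every irreducible is a quotient of some
$\ind_{1,\dots,1}^nL_\bj$, so there are only finitely many of each weight.

\begin{Lemma}\label{bj}
Fix $i\in I$. Then $z_j(i)T_j=T_jz_{j+1}(i)+b_j$, where $b_j\in\A_n$ acts
invertibly on $L_{i\cdots i}$.
\end{Lemma}

\begin{proof}
For $i=0$, use (\ref{rX2}) and $(C_jC_{j+1})^2=-1$. For $i\ne0$, (\ref{mixed})
gives $b_j=(y_{j+1}-y_j)R_j$. By (\ref{unit}) we have
$b_j^2+\xi(y_{j+1}-y_j)b_j=\nu(y_j,y_{j+1})$. So $b_j^2$ acts as the non-zero
scalar $\nu(q(i),q(i))$.
\end{proof}

\Point{Cyclotomic quotients}
Let $p(X_1)=\prod_{i\in I}z_1(i)^{\la_i}$, let $\I_\la$ be the two-sided ideal of
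$\H_n$ that it generates, and put $\H_n^\la=\H_n/\I_\la$ (with $\H_0^\la=F$).
Every integral module is killed by $\I_\la$ for some $\la$. We note that
$C_1p(X_1)=p(X_1)(-X_1)^{-\la_0}C_1$, whence
\begin{equation}\label{normal}
\H_{1,n-1}\,p(X_1)=p(X_1)\,\H_{1,n-1}.
\end{equation}
Also $\A_1/p\A_1$ is two copies of $F[X^{\pm1}]/(p)$ as an $F[y]$-module, so
\begin{equation}\label{one}
\chi(\A_1/p\A_1)=4\sum_{i\in I}d_i^{-1}\la_i\,(i).
\end{equation}

\Point{Modifications in the degenerate case}\label{deg}
Now $\xi=0$, and $F$ has characteristic $2\ell+1$, or $0$ if $\ell=\infty$. The
generator $X$ is no longer invertible, $CX=-XC$, and $y=X^2$. Relations
(\ref{rX1}) and (\ref{rX2}) become
\[
T_jX_j=X_{j+1}T_j-(1+C_jC_{j+1}),\qquad T_jX_{j+1}=X_jT_j+(1-C_jC_{j+1}).
\]
Take $q(j)=j(j+1)$, $\nu(y,y')=2(y+y')$ and $z_k(0)=X_k$. Inside square
brackets, monomials are read additively, so that $X_aX_b^{\pm1}$ means
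$X_a\pm X_b$, and $[u]$ means $1/u$. Then (\ref{gfac}), (\ref{div}) and
(\ref{br})--(\ref{one}) hold as written, and so do both lemmas with their
proofs. The rest of the article uses nothing else, and applies to both cases.

\section{Crystal operators}

All modules in this section are integral.

\Point{Kato's theorem}\label{kato}
Write $L=L_{i\cdots i}$, with $r$ letters, and $L(i^r)=\ind_{1,\dots,1}^rL$. Its
character is $r!\,i^r$.

\begin{Lemma}\label{Kato}
The module $L(i^r)$ is irreducible, of the same type as $L$. It is the only
irreducible module of weight $r\al_i$.
\end{Lemma}

\begin{proof}
Write $z_k=z_k(i)$. We have $L(i^r)=E_0\oplus\dots\oplus E_{r-1}$, where
$E_j=\bigoplus_uT_uT_1\cdots T_j\otimes L$ and $u$ runs over the permutations
fixing $1$. Since $z_1$ commutes with $T_u$ and $z_{j+1}L=0$, Lemma~\ref{bj}
gives
\[
z_1T_uT_1\cdots T_j\otimes v=
\sum_{m=1}^jT_uT_1\cdots T_{m-1}b_mT_{m+1}\cdots T_j\otimes v .
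\]
The $m$th term lies in $E_{m-1}$. Indeed, $b_mT_{m+1}\cdots T_j$ is a right
$\A_r$-linear combination of products of $T_{m+1},\dots,T_j$, and these commute
with $T_1,\dots,T_{m-1}$. The last term is $T_uT_1\cdots T_{j-1}\otimes b_jv$,
which defines a bijection $E_j\to E_{j-1}$. Hence $\ker z_1=E_0$.

Repeat the argument with $z_2$ acting on $E_0$, and so on. The common kernel of
$z_1,\dots,z_r$ is thus $1\otimes L$, which is therefore the only irreducible
$\A_r$-submodule. It generates $L(i^r)$, so $L(i^r)$ is irreducible. The other
assertions follow by Frobenius reciprocity.
\end{proof}

\Point{The operators $\tilde e_i$ and $\tilde f_i$}\label{ops}
For an $\H_n$-module $M$, let $\De_{i^r}M$ be the sum of the $M_\bj$ for which
$\bj$ ends in $i^r$. This is an exact functor to $\H_{n-r,r}$-modules. By
Lemma~\ref{Kato}, the composition factors of $\De_{i^r}M$ have the form
$N\circledast L(i^r)$. Let $\eps_i(M)$ be the largest $r$ with
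$\De_{i^r}M\ne0$. For irreducible $M,N$, write $M\circ N$ for the module induced
from $M\circledast N$.

\begin{Proposition}\label{strings}
Fix $i\in I$. Let $N$ be irreducible with $\eps_i(N)=0$, and let $r\ge0$.
\begin{enumerate}
\item[(i)] $N_r:=\cosoc(N\circ L(i^r))$ is irreducible, $\eps_i(N_r)=r$, and
$\De_{i^r}N_r\cong N\circledast L(i^r)$.
\item[(ii)] Every irreducible module is $N_r$ for a unique such pair $(N,r)$.
\item[(iii)] An irreducible of weight $\ga$ has type $\Qt$ exactly when $\ga_0$
is odd. Hence, for irreducible $M,M'$, the character of $M\circledast M'$ is the
concatenation product of $\ch M$ and $\ch M'$.
\item[(iv)] $\cosoc(N_r\circ L(i))\cong N_{r+1}$, and
$\soc\De_iN_r\cong N_{r-1}\circledast L(i)$ for $r>0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) No word of $N$ ends in $i$. So only the trivial shuffle with $i^r$ ends in
$i^r$, and none ends in $i^{r+1}$. Thus $\De_{i^r}(N\circ L(i^r))$ is the
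irreducible module $1\otimes(N\circledast L(i^r))$, which generates
$N\circ L(i^r)$. Therefore $\De_{i^r}$ kills every proper submodule, and so also
the sum of all of them.

(ii) Given $M$, let $r=\eps_i(M)$, and choose an irreducible submodule
$N\circledast L(i^r)$ of $\De_{i^r}M$. Then $\eps_i(N)=0$ by the maximality of
$r$, and $M\cong N_r$ by Frobenius reciprocity. Uniqueness follows from (i).

(iii) By (i) and Frobenius reciprocity,
\[
\End(N_r)\cong\Hom(N\circ L(i^r),N_r)\cong\End(N\circledast L(i^r)).
\]
Every irreducible other than $\one$ has the form $N_r$ with $r>0$ for some $i$.
So the first assertion follows from Lemma~\ref{Kato} by induction on $n$. The
second follows by comparing dimensions with those of the $L_\bj$.

(iv) Let $N$ be an $\H_m$-module. The irreducible module $N_r\circledast L(i)$
contains, and hence is generated by, an $\H_{m,r,1}$-submodule
$Y\cong N\circledast L(i^r)\circledast L(i)$. Inducing $Y$ to $\H_{m,r+1}$ gives a
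module whose composition factors are all $N\circledast L(i^{r+1})$. There is just
one, by comparing characters. So $N_r\circ L(i)$ is a non-zero quotient of
$N\circ L(i^{r+1})$, which proves the first assertion.

For irreducible $M$ we have
$\Hom(M\circledast L(i),\De_iN_r)\cong\Hom(M\circ L(i),N_r)$. By what we have just
proved, this is zero unless $M\cong N_{r-1}$, when it is $\End(N_r)$. Since $N_r$
and $N_{r-1}\circledast L(i)$ have the same type, the multiplicity in the socle
is one.
\end{proof}

The crystal operators on $B(\infty)$ are defined by
\[
\tilde f_iM=\cosoc(M\circ L(i)),\qquad \soc\De_iM\cong\tilde e_iM\circledast L(i),
\]
with $\tilde e_iM=0$ if $\De_iM=0$. So $\tilde f_iN_r=N_{r+1}$ and
$\tilde e_iN_{r+1}=N_r$.

Identify the Grothendieck group of integral $\H_{m,n}$-modules with a tensor
product by $[M\circledast N]=[M]\otimes[N]$. The product on $K(\infty)$ is given
on irreducibles by $[M\circ N]$, and the coproduct by restriction to all
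$\H_{m,n}$. By (iii), $\ch$ carries these to the shuffle product and the
deconcatenation coproduct on words. Define operators $e_i^{(r)}$ on $K(\infty)$
by
\[
[\De_{i^r}M]=e_i^{(r)}[M]\otimes[L(i^r)],\qquad e_i=e_i^{(1)} .
\]
Let $\se_i$ be the operator on words which deletes a final letter $i$ and kills
all other words. Then
\begin{equation}\label{eword}
\ch(e_i^{(r)}x)=\frac1{r!}\,\se_i^r\ch x .
\end{equation}

\Point{Perfect bases}
Let $V=\bigoplus_\ga V_\ga$ be a $\Q$-vector space with finite dimensional
homogeneous components, and with $V_0=\Q\one$. Suppose given operators
$e_i^{(r)}:V_\ga\to V_{\ga-r\al_i}$, with $e_i^{(0)}=1$. For $b\neq0$ let
$\eps_i(b)$ be the largest $r$ with $e_i^{(r)}b\ne0$, and put
$\hat e_ib=e_i^{(\eps_i(b))}b$. We call a homogeneous basis $B\ni\one$
{\em perfect} if, for all $b\in B$:
\begin{enumerate}
\item[(P1)] $\hat e_ib\in B$ and $\eps_i(\hat e_ib)=0$ for each $i$;
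\item[(P2)] $b$ is determined by $\eps_i(b)$ and $\hat e_ib$, for any one $i$;
\item[(P3)] $\eps_i(b)>0$ for some $i$, unless $b=\one$.
\end{enumerate}
By Proposition~\ref{strings}, $B(\infty)$ is a perfect basis of $K(\infty)_\Q$,
with $\hat e_i[N_r]=[N]$.

Fix a sequence $i_1,i_2,\dots$ in which every element of $I$ occurs infinitely
often. The {\em string} of $b\in B$ is $\ba(b)=(a_1,a_2,\dots)$, where
$a_k=\eps_{i_k}(\hat e_{i_{k-1}}\cdots\hat e_{i_1}b)$. By (P1) and (P3) the
process reaches $\one$, and by (P2) the string determines $b$. Let
$\epsilon:V\to\Q$ be the coefficient of $\one$. For a finitely supported sequence
$\ba$ of non-negative integers, define a linear form
\[
E_\ba(x)=\epsilon\bigl(\cdots e_{i_2}^{(a_2)}e_{i_1}^{(a_1)}x\bigr).
\]
In the lexicographic order, the definitions give at once
\begin{equation}\label{tri}
E_\ba(b)=1\ \text{ if }\ba=\ba(b),\qquad E_\ba(b)=0\ \text{ if }\ba>\ba(b).
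\end{equation}

\begin{Lemma}\label{dual}
If $\Z B$ is stable under all $e_i^{(r)}$, then the forms $E_\ba$ span the graded
dual $(\Z B)^*$ over $\Z$.
\end{Lemma}

\begin{proof}
All $E_\ba$ are integral on $B$. In each degree the matrix $(E_{\ba(b)}(b'))$ is
unitriangular by (\ref{tri}).
\end{proof}

For $K(\infty)$, (\ref{eword}) shows that $E_\ba(x)$ is a multiple of a single
coefficient of $\ch x$. Hence:

\begin{Corollary}\label{inj}
The map $\ch$ is injective on $K(\infty)$. Consequently $K(\infty)$ is a graded
Hopf subalgebra of the shuffle algebra, and $e_i^r=r!\,e_i^{(r)}$.
\end{Corollary}

\section{Characters of induced modules}

\Point{The index of two lattices}
We use a variant of the usual index of lattices \cite[Chapter~III, \S1]{Se}. Let
$Z$ be a finite dimensional $F(t)$-vector space with commuting linear operators
$y_1,\dots,y_m$. A {\em lattice} is a finitely generated $F[t]$-submodule which
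spans $Z$ and is stable under the $y_k$. The quotient of a lattice by a
sublattice is finite dimensional over $F$. It therefore has a character $\chi$,
defined as before, which is a combination of words in the alphabet $F$. For any
two lattices put
\[
[\L:\L']=\chi\bigl(\L/(\L\cap\L')\bigr)-\chi\bigl(\L'/(\L\cap\L')\bigr).
\]
Additivity of $\chi$ on exact sequences gives
$[\L:\L']+[\L':\L'']=[\L:\L'']$. It also shows that, for any filtration of $Z$ by
subspaces stable under the $y_k$,
\begin{equation}\label{gr}
[\L:\L']=\sum_k[\gr_k\L:\gr_k\L'] .
\end{equation}
For example, take $Z=F(t)\otimes_{F[t]}\A_1$, where $m=1$ and $t=y_1$. As $p\A_1$
is free of rank $4$, (\ref{one}) gives
\begin{equation}\label{rankone}
[\A_1:G\,p\A_1]=4\Bigl(\sum_{i\in I}d_i^{-1}\la_i\,(i)+\dv G\Bigr)
\qquad(G\in F(t)^\times).
\end{equation}

\Point{The formula}
For an $\H_n^\la$-module $M$, write $\ind M=\H_{n+1}^\la\otimes_{\H_n^\la}M$. This
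is formed using the natural homomorphism $\H_n^\la\to\H_{n+1}^\la$, which we need
not know to be injective. Recall $\sff_i$ from (\ref{fword}).

\begin{Theorem}\label{formula}
If $M$ is an integral $\H_n^\la$-module, then $\ind M$ is integral and
\[
\chi(\ind M)=\sum_{i\in I}\frac4{d_i}\,\sff_i\,\chi(M).
\]
\end{Theorem}

\begin{proof}
Let $V=\H_{n+1}\otimes_{\H_n}M$, so that $\ind M=V/\I_\la V$. As $y_{n+1}$
commutes with $\H_n$, the rule $t(h\otimes m)=hy_{n+1}\otimes m$ defines an action
of $F[t]$ on $V$ commuting with $\H_{n+1}$. By (\ref{shuffle}),
\[
V=\bigoplus_{k=1}^{n+1}T_kT_{k+1}\cdots T_nV_0,\qquad
V_0=\H_{n,1}\otimes_{\H_n}M\cong M\otimes\A_1 ,
\]
the product being empty for $k=n+1$. Thus $V$ is a lattice in
$Z=F(t)\otimes_{F[t]}V$.

\smallskip\noindent{\em Step 1: the lattice $V$.}
Consider the filtration of $Z$ described after (\ref{shuffle}). On the section
given by $T_k\cdots T_n$, the element $y_k$ acts as $t$, while every other $y_j$
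has its eigenvalues in $I$. So, if $Z_k$ denotes the generalized $t$-eigenspace
of $y_k$, we have $Z=Z_1\oplus\dots\oplus Z_{n+1}$ as $\A_{n+1}$-modules. Moreover
$Z_{n+1}=F(t)V_0$, and $Z_{\ge k}$ is spanned by the $T_r\cdots T_nV_0$ with
$r\ge k$.

The element $T_k$ preserves $Z_r$ for $r\neq k,k+1$, since it commutes with
$y_r$. It preserves $Z_k\oplus Z_{k+1}$, since it commutes with
$(y_k-t)(y_{k+1}-t)$. On this sum $y_k-y_{k+1}$ and $g(y_k,y_{k+1})$ are
invertible. So $T_k=\Phi_k-R_k$ there, where $R_k$ preserves both summands and, by
(\ref{Phi}), $\Phi_k$ exchanges them bijectively. Put
$\Psi_k=\Phi_k\cdots\Phi_n:Z_{n+1}\to Z_k$. It follows by induction that
\begin{align}
T_k\cdots T_nv&\in\Psi_kv+Z_{>k}&&(v\in Z_{n+1}),\label{up}\\
T_{k-1}\cdots T_1w&\in\Phi_{k-1}\cdots\Phi_1w+Z_{<k}&&(w\in Z_1).\label{down}
\end{align}
By (\ref{up}), the lattices $V$ and $V^\sharp=\bigoplus_k\Psi_kV_0$ have the same
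sections for the filtration $(Z_{\ge k})$. So $[V:V^\sharp]=0$ by (\ref{gr}).

\smallskip\noindent{\em Step 2: the lattice $\I_\la V$.}
Let $W=p(X_1)V$. It is stable under $\H_{1,n}$ by (\ref{normal}), so
\[
\I_\la V=\H_{n+1}W=\sum_{k=1}^{n+1}T_{k-1}\cdots T_1W .
\]
For $k\ge2$, the element $p(X_1)$ commutes with $T_k\cdots T_n$ and kills $V_0$,
because $M$ is an $\H_n^\la$-module. So it kills $Z_{>1}$. Now (\ref{up}) and
(\ref{Phi}) give
\[
W=p(X_1)\Psi_1V_0=\Psi_1V_0',\qquad\text{where }
V_0'=p(X_{n+1})V_0\cong M\otimes p\A_1 .
\]
Thus $W$ is a lattice in $Z_1$. By (\ref{down}), $\I_\la V$ is a lattice in $Z$,
with the same sections for the filtration $(Z_{\le k})$ as
$W^\sharp=\bigoplus_k\Phi_{k-1}\cdots\Phi_1W$. So $\ind M$ is finite dimensional,
and $[\I_\la V:W^\sharp]=0$.

\smallskip\noindent{\em Step 3: the diagonal terms.}
We now know that $\chi(\ind M)=[V:\I_\la V]=[V^\sharp:W^\sharp]$. Cancelling the
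squares one at a time by (\ref{Phi}), we get
\[
\Phi_{k-1}\cdots\Phi_1\Psi_1
=(\Phi_{k-1}\cdots\Phi_1)(\Phi_1\cdots\Phi_{k-1})\Psi_k
=\prod_{r<k}g(y_r,y_k)\,\Psi_k=\Psi_kG_k,
\]
where $G_k=\prod_{r<k}g(y_r,t)$ acts on $Z_{n+1}$. Hence
\[
\chi(\ind M)=\sum_{k=1}^{n+1}[\Psi_kV_0:\Psi_kG_kV_0'] .
\]
By (\ref{Phi}) again, the $k$th term is obtained from $[V_0:G_kV_0']$ by moving
the last letter of each word into position $k$.

Choose a full flag in $M$ stable under $y_1,\dots,y_n$. It induces a filtration of
$Z_{n+1}$ with $\dim M_\bj$ sections for each word $\bj$. On such a section, $V_0$
and $V_0'$ give the lattices $\A_1$ and $p\A_1$, and $G_k$ acts as the scalar
$\prod_{r<k}g(t,q(j_r))$. By (\ref{rankone}) and (\ref{div}), its contribution to
$[V_0:G_kV_0']$ is
\[
\sum_{i\in I}\frac4{d_i}\,
\langle h_i,\la-\al_{j_1}-\dots-\al_{j_{k-1}}\rangle\;j_1\cdots j_n\,i .
\]
Summing over the sections and over $k$ gives the formula. All letters in it belong
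to $I$, so $\ind M$ is integral.
\end{proof}

Individual terms in (\ref{fword}) can be negative. For instance, if $\ell\ge2$ and
$\la_0=1$, then $\sff_0(01)$ is the sum of three terms, $001-001+010$.

\begin{Corollary}\label{exact}
The superalgebra $\H_n^\la$ is finite dimensional, all its finite dimensional
modules are integral, and $\ind$ is exact on them.
\end{Corollary}

\begin{proof}
As $\H_{n+1}^\la=\ind\H_n^\la$, the regular modules are integral by induction on
$n$. This gives the first two assertions. The divisors (\ref{div}) have degree
zero, so the theorem yields $\dim\ind M=(n+1)(\dim M)\sum_i4\la_i/d_i$. A right
exact functor that multiplies dimensions by a constant is exact.
\end{proof}

\Point{The operators $e_i$ and $f_i$}
By the corollary, $B(\la)\subseteq B(\infty)$ and $K(\la)\subseteq K(\infty)$.
Restriction preserves the property of being killed by $p(X_1)$. So $K(\la)$ is
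stable under the $e_i^{(r)}$, and $B(\la)$ is a perfect basis of $K(\la)_\Q$. The
crystal operators on $B(\la)$ are those of $B(\infty)$, except that $\tilde f_iM$
is replaced by $0$ when it does not lie in $B(\la)$.

For $M$ of weight $\ga$, let $\res_iM$ and $\ind_iM$ be the summands of weights
$\ga-\al_i$ and $\ga+\al_i$ in the restricted and induced modules. Put
\begin{equation}\label{kappa}
\kappa_i(\ga)=\begin{cases}1&\text{if $i=0$ and $\ga_0$ is even,}\\
2&\text{otherwise.}\end{cases}
\end{equation}
This equals both $D(\ga)/D(\ga-\al_i)$, when $\ga_i>0$, and
$(4/d_i)D(\ga)/D(\ga+\al_i)$. The first expression shows that
$[\res_iM]=\kappa_i(\ga)e_i[M]$. Define operators on $K(\la)_\Q$ by
\[
f_i[M]=\kappa_i(\ga)^{-1}[\ind_iM],\qquad h_i[M]=\langle h_i,\la-\ga\rangle[M].
\]
The second expression for $\kappa_i(\ga)$ turns Theorem~\ref{formula} into
\begin{equation}\label{fch}
\ch(f_ix)=\sff_i\ch x .
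\end{equation}

\section{Construction of highest weight modules and of $U_\Z^+$}

\Point{Chevalley relations}

\begin{Theorem}\label{chev}
The operators $e_i,f_i,h_i$ make $K(\la)_\Q$ into an integrable $U_\Q$-module.
\end{Theorem}

\begin{proof}
The relations giving brackets with the $h_i$ are clear. Let $\bj$ be a word of
weight $\ga$, and apply $\se_i$ to the sum (\ref{fword}) for $\sff_j\bj$. The terms
with $k\le n$ give $\sff_j\se_i\bj$, and the last term gives
$\delta_{ij}\langle h_i,\la-\ga\rangle\bj$. So $[e_i,f_j]=\delta_{ij}h_i$ by
(\ref{eword}), (\ref{fch}) and Corollary~\ref{inj}.

Next let $M\in B(\la)$ have weight $\ga$, and put $r=\eps_i(M)$. Since
$e_i^{r+1}[M]=0$, the relations just proved give
\[
e_i^{r+1}f_i[M]=(r+1)\bigl(\langle h_i,\la-\ga\rangle+r\bigr)\,e_i^r[M].
\]
Both $e_i^{r+1}f_i[M]$ and $e_i^r[M]$ are non-negative combinations of
irreducibles, and the latter is not zero. Hence
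$\langle h_i,\la-\ga\rangle+r\ge0$. As $r\le\ga_i$, this implies
\[
\ga_i\le\Bigl\langle h_i,\la-\sum_{j\ne i}\ga_j\al_j\Bigr\rangle .
\]
Therefore, for each $\ga$, the span $V^\ga$ of the irreducibles with weights in
$\ga+\Z\al_i$ is a {\em finite dimensional} module for the copy of
$\mathfrak{sl}_2$ spanned by $e_i,f_i,h_i$.

Finally let $j\ne i$. In the finite dimensional $\mathfrak{sl}_2$-module
$\Hom_\Q(V^\ga,V^{\ga-\al_j})$, the vector $e_j$ is killed by $\ad f_i$ and has
weight $\langle h_i,\al_j\rangle$. So it is killed by
$(\ad e_i)^{1-\langle h_i,\al_j\rangle}$. The Serre relations for the $f_i$ follow
in the same way.
\end{proof}

\Point{Proof of Theorem B}
Let $U_\Q$ act on $K(\la)_\Q^*$ by $(ux,y)=(x,u^\dagger y)$. This module is
integrable, and $\epsilon$ is a highest weight vector of weight $\la$. We have
$E_\ba=f_{i_1}^{(a_1)}f_{i_2}^{(a_2)}\cdots\epsilon$, and every monomial in the
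$f_i^{(r)}$ applied to $\epsilon$ has this form. So Lemma~\ref{dual} gives
\begin{equation}\label{gen}
K(\la)^*=U_\Z^-\epsilon .
\end{equation}
By (\ref{pres}), $K(\la)_\Q^*\cong V(\la)$. Since $V(\la)$ is self-dual, also
$K(\la)_\Q\cong V(\la)$.

The basis of $K(\la)^*$ dual to $B(\la)$ is identified with the projective covers
of the irreducibles. By Proposition~\ref{strings}(iii), this means that
\[
([P],[N])=\kappa_0(\ga)^{-1}\dim\Hom(P,N)
\]
for a projective $P$ and a module $N$, both of weight $\ga$. The Cartan map
$\omega$ sends $[P]$ to its class in $K(\la)$. Now take $P$ of weight $\ga$ and $N$
of weight $\ga+\al_i$. Then $\ind_iP$ is projective, and Frobenius reciprocity
gives
\[
([\ind_iP],[N])
=\frac{\kappa_0(\ga)\,\kappa_i(\ga+\al_i)}{\kappa_0(\ga+\al_i)}\,([P],e_i[N])
=\kappa_i(\ga)\,(f_i[P],[N]).
\]
Thus $f_i[P]=\kappa_i(\ga)^{-1}[\ind_iP]$ in $K(\la)^*$. This is the same rule as in
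$K(\la)$, so $\omega$ commutes with each $f_i$.

As $\omega(\epsilon)=[\one]$, (\ref{gen}) shows that $\omega$ agrees with the
isomorphism of $U_\Q$-modules $K(\la)_\Q^*\to K(\la)_\Q$ taking $\epsilon$ to
$[\one]$. In particular $\omega$ is injective, with image $U_\Z^-[\one]$. The
resulting form on $K(\la)_\Q$ satisfies $([\one],[\one])=1$ and
$(f_ix,y)=(x,e_iy)$, so it is the Shapovalov form. The lattice
$U_\Z^-[\one]=U_\Z[\one]$ is stable under $U_\Z$, and hence so is its dual
$K(\la)$. \qed

\Point{Proof of Theorem A}
The group $K(\infty)$ is the directed union of the $K(\la)$. So $U_\Q^+$ acts on
$K(\infty)_\Q$ by Theorem~\ref{chev}. Define
\[
\pi:U_\Q^+\to K(\infty)_\Q^*,\qquad \pi(u)(x)=\epsilon(ux).
\]
By (\ref{eword}), $\pi(e_{j_1}\cdots e_{j_n})(x)$ is the coefficient of
$j_1\cdots j_n$ in $\ch x$. The graded dual of the shuffle algebra is the free
algebra on primitive generators $e_i$, and the composite of $\pi$ with the
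projection from this free algebra is the transpose of $\ch$. By
Corollary~\ref{inj}, $\pi$ is therefore a homomorphism of graded Hopf algebras.
Lemma~\ref{dual} shows that $\pi(U_\Z^+)=K(\infty)^*$.

Suppose that $u$ has weight $\ga$ and $\pi(u)=0$. Then $u^\dagger\epsilon=0$ in
$K(\la)_\Q^*\cong V(\la)$ for every $\la$. Choosing $\la$ with $\la_i\ge\ga_i$ for
all $i$, we deduce from (\ref{pres}) that $u=0$. So $\pi$ restricts to an
isomorphism $U_\Z^+\to K(\infty)^*$. It sends $e_i^{(r)}$ to the dual basis vector
of $[L(i^r)]$. \qed

\section{Identification of the crystals}

\Point{Uniqueness of perfect bases}
The following is a form of the theorem of Berenstein and Kazhdan \cite{BeK}.

\begin{Lemma}\label{unique}
Let $B,B'$ be perfect bases of the same space $V$. There is a degree preserving
bijection $\psi:B'\to B$ which preserves each $\eps_i$ and commutes with each
$\hat e_i$.
\end{Lemma}

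\begin{proof}
Fix a sequence $i_1,i_2,\dots$ as before. By (\ref{tri}), for a non-zero vector
$x$, the largest $\ba$ with $E_\ba(x)\neq0$ is the largest string of an element of
$B$ occurring in $x$. For $x=b'\in B'$, this $\ba$ is also $\ba(b')$. So there is a
unique $\psi(b')\in B$ with the same string as $b'$; it occurs in $b'$, and all
other elements occurring have smaller strings. Thus $\psi$ is a degree preserving
bijection, and in each degree the transition matrix is triangular with non-zero
diagonal.

Exactly one term in the expansion of the determinant of such a matrix is non-zero.
Hence $\psi$ is the only bijection such that $\psi(b')$ occurs in $b'$ for all
$b'$. In particular it does not depend on the sequence, and we may take $i_1=i$.
If $b$ has string $(a_1,a_2,\dots)$, then $\eps_i(b)=a_1$ and $\hat e_ib$ has string
$(0,a_2,\dots)$. The lemma follows.
\end{proof}

\Point{Proof of Theorem C}\label{global}
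We quote the following from Kashiwara \cite[Theorem~7]{K1}, \cite[\S5]{K2}; see
also \cite{KKKS}. Let $V$ be $U_\Q^-$ or $V(\la)$, and let $\mathsf B$ be its
crystal. Let $e_i^{(r)}$ act on the graded dual $V^*$ as the transpose of left
multiplication by $f_i^{(r)}$. The upper global basis, specialized at $1$, is a
homogeneous basis $\{G(b)\mid b\in\mathsf B\}$ of $V^*$ such that
\[
e_i^{(r)}G(b)=\begin{cases}G(\tilde e_i^{\,r}b)&\text{if }r=\eps_i(b),\\
0&\text{if }r>\eps_i(b).\end{cases}
\]
Its element of degree zero takes the value $1$ on the generator of $V$. This basis
is thus perfect, with $\hat e_i$ corresponding to the highest non-zero power of
$\tilde e_i$.

Theorem B identifies $K(\la)_\Q$ with $V(\la)^*$. Theorem A, combined with
$\dagger$, identifies $K(\infty)_\Q$ with $(U_\Q^-)^*$. Both identifications respect
the $e_i^{(r)}$. So Lemma~\ref{unique} gives bijections from $B(\la)$ and
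$B(\infty)$ to the corresponding crystals $\mathsf B$, respecting $\eps_i$ and
$\hat e_i$. They also respect weights, when a module of weight $\ga$ is assigned
the crystal weight $\la-\ga$ or $-\ga$, respectively.

On both sides, $\tilde f_ib$ is the unique element $b'$ with
$\eps_i(b')=\eps_i(b)+1$ and $\hat e_ib'=\hat e_ib$, and is $0$ if there is no such
element. For modules this is Proposition~\ref{strings}. Hence the bijections
commute with $\tilde f_i$, and with its partial inverse $\tilde e_i$. Finally they
preserve $\varphi_i(b)$, which is $\max\{r\mid\tilde f_i^{\,r}b\ne0\}$ for $B(\la)$
and $\eps_i(b)-\langle h_i,\ga\rangle$ for $B(\infty)$. \qed

\end{document}
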